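\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Dec}{\mathfrak D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Sharp hyperbolic Strichartz estimates]{On sharp Strichartz estimates for hyperbolic Schr\"odinger equations on flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the $N^\eps$ loss from the Bourgain--Demeter Strichartz estimate for hyperbolic Schr\"odinger equations, for every dimension $d$, signature $(d-v,v)$, exponent and flat torus. The critical estimate is reduced to strictly subcritical decoupling for the elliptic paraboloid in $d-2v$ variables. This input is classical when $d-2v\le1$, and is otherwise quoted from a recent preprint.
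\end{abstract}
\maketitle

\section{Introduction}

Strichartz estimates on tori go back to Bourgain \cite{B93}. For the elliptic equation, Bourgain--Demeter \cite{BD15} obtained the optimal power of the frequency $N$ up to a factor $N^\eps$, and Killip--Vi\c san \cite{KV} removed this factor above the critical exponent $2+4/d$. At the critical exponent a logarithm is unavoidable; its order on $\T^2$ was found by Herr--Kwak \cite{HK}. Lossless subcritical estimates and sharp critical logarithms have recently been obtained in all dimensions, see \cite{DFGGL,Wei} and the references there.

For the hyperbolic equation, let $A$ be a real symmetric invertible $d\times d$ matrix with $n$ positive and $v$ negative eigenvalues, $1\le v\le n$. Put $h(\xi)=\xi\cdot A\xi$ and $e(y)=e^{2\pi iy}$. After a rescaling of time, the flow of $\Box=\sum A_{jk}\partial_j\partial_k$ on $\T^d=\R^d/\Z^d$ is
\[
e^{it\Box}\phi(x)=\sum_{\xi\in\Z^d}\hat\phi(\xi)\,e(x\cdot\xi+th(\xi)).
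\]
Every flat torus is of this form, and rectangular tori correspond to diagonal $A$. Bourgain--Demeter \cite{BD17} proved that
\begin{equation}\label{BD}
\|P_{\le N}e^{it\Box}\phi\|_{L^r([0,1]\times\T^d)}\lesssim_\eps N^{\mu(r)+\eps}\|\phi\|_{L^2},\quad
\mu(r)=\max\Big\{\frac d2-\frac{d+2}r,\ \frac v2-\frac vr\Big\},
\end{equation}
where $r\ge2$ and $P_{\le N}$ projects to $|\xi|\le N$. The two branches of $\mu$ meet at the critical exponent
\[
p=2+\frac4n .
\]
Ba\c sako\u glu--Wang \cite{BW} removed the loss for $r>p$ on rectangular tori, and recorded the conjecture that it can also be removed for $r\le p$. Liu--Zheng proved this on the square torus $\T^3$ by incidence geometry \cite{LZ1}, and on rectangular tori with $v=d/2$ by the major arc method \cite{LZ2}. To our knowledge the critical estimate was open in all other cases, including irrational three-dimensional tori. Our main result covers all of them.

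\begin{thm}\label{main}
For every $A$ as above and every $2\le r\le\infty$,
\begin{equation}\label{est:main}
\|P_{\le N}e^{it\Box}\phi\|_{L^r([0,1]\times\T^d)}\lesssim_A N^{\mu(r)}\|\phi\|_{L^2(\T^d)}.
\end{equation}
\end{thm}

We deduce this from the following reduction. Here $\Dec_j(r,N)$ is the $\ell^2L^r$ decoupling constant of the elliptic paraboloid in $j$ variables, defined in Section \ref{facts}.

\begin{thm}\label{reduction}
For every $A$ as above,
\[
\|P_{\le N}e^{it\Box}\phi\|_{L^p([0,1]\times\T^d)}\lesssim_A \Dec_{d-2v}(p,N)\,N^{\mu(p)}\|\phi\|_{L^2(\T^d)}.
\]
\end{thm}

\begin{remark}\label{rem:input}
The proof of Theorem \ref{reduction} uses only published results. Since $d-2v<n$, the exponent $p$ is strictly subcritical for $\Dec_{d-2v}$. If $d-2v\le1$, this constant is bounded for classical reasons. So for $v=\lfloor d/2\rfloor$, in particular on all flat three-dimensional tori, Theorem \ref{main} also rests only on published results.

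If $d-2v\ge2$, we take the boundedness of $\Dec_{d-2v}(p,N)$ from the lossless subcritical decoupling theorem announced in the preprint \cite{LSD}, whose proof we have not checked. Some input of this kind is necessary, see Example 3 in Section \ref{sharp}.
\end{remark}

\begin{remark}
The proof of \eqref{BD} freezes $v$ frequency variables and decouples in the other $n$. The exponent $p$ is critical for that elliptic problem, so even the sharp elliptic bound leaves a logarithm. The point of Theorem \ref{reduction} is that indefiniteness removes it.
\end{remark}

The paper is organized as follows. In Section \ref{sec2} we prove Theorems \ref{main} and \ref{reduction}. We treat the largest values of the solution by major arcs, and gain a power of $N$ for intermediate values. For the remaining values, we show that only frequencies in a few slabs matter. Isolating heavy planes is an idea of \cite{LZ1}. We also use the broad--narrow method of Bourgain--Guth \cite{BG}, a weighted form of the refined decoupling in \cite{GIOW}, and the high--low analysis of square functions in \cite{GMW}. Section \ref{sec3} gives an application to bilinear estimates.

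\section{Strichartz Estimate}\label{sec2}

\subsection{Notations}
Implicit constants may depend on $A$ and on the exponents, and $X\lessapprox Y$ means $X\lesssim_\eps N^\eps Y$ for all $\eps>0$. The number $N$ is dyadic and large. We write
\[
B(\xi,\xi')=\xi\cdot A\xi',\qquad \alpha=p\mu(p)=2v/n,\qquad z=(t,x).
\]
Unless indicated otherwise, space-time integrals and measures are taken on $[0,1]\times\T^d$, while convolutions are taken on $\R^{1+d}$. We use the translation invariant norm $\|F\|_r=\sup_{s}\|F\|_{L^r([s,s+1]\times\T^d)}$.

An \emph{$N$-wave} is a function
\[
u=\sum_{\xi\in\Z^d\cap\tau_*}a_\xi\,e(x\cdot\xi+th(\xi)),\qquad \tau_*=[-N/2,N/2)^d,\qquad \sum|a_\xi|^2\le1 .
\]
Translates of $N$-waves are $N$-waves. We denote by $u_S$ the part of $u$ with frequencies in $S$, and put
\[
m(S)=\sum_{\xi\in S}|a_\xi|^2,\qquad m(k,\xi)=m\big(\{\xi':|B(\xi-\xi',k)|\le1\}\big).
\]
For fixed $k$, the values $B(\xi,k)$ with $m(k,\xi)>1/J$ lie in $O(J)$ intervals $[j,j+1)$. By Galilean invariance, if $\tau$ is a dyadic cube of side $N'$, then $m(\tau)^{-1/2}u_\tau$ obeys the same $L^r$ and level set bounds as an $N'$-wave.

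Since $|u|\le N^{d/2}$, we parametrize the levels $\lambda$ by $M\le N$ and set
\begin{equation}\label{levels}
\lambda^2=N^vM^n,\qquad \Theta(u,M)=\lambda^2|\{|u|>\lambda\}|.
\end{equation}
Note that $\lambda^{p-2}=N^\alpha M^2$. Our goal is to bound $\int|u|^p$ by $N^\alpha$, and \eqref{BD} gives $\Theta\lessapprox M^{-2}$.

For a cube $\tau$ with centre $\xi_\tau$ and side $\ell(\tau)$, let
\[
|z|_\tau=\ell(\tau)^2|t|+\ell(\tau)|x+2tA\xi_\tau|,
\]
and let $\omega_\tau$ be the multiple of $(1+|z|_\tau)^{-d-2}$ with integral $1$. Then
\begin{equation}\label{gauge}
|z|_\theta\lesssim\frac{\ell(\theta)}{\ell(\tau)}|z|_\tau\qquad\text{for }\theta\subset\tau .
\end{equation}
A bounded function $F$ \emph{lives over} $\tau$ if $\hat F$ is supported in $\{(s,\xi):\xi\in2\tau,\ |s-h(\xi)|\lesssim\ell(\tau)^2\}$. Such a function has the standard locally constant property
\begin{equation}\label{locconst}
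|F|^r\lesssim|F|^r*\omega_\tau,\qquad r>0 .
\end{equation}

\subsection{Facts from Fourier analysis}\label{facts}
Let $\Dec_j(r,K)$ be the least constant such that
\[
\Big\|\sum F_\theta\Big\|_{L^r(\R^{1+j})}\le\Dec_j(r,K)\Big(\sum\|F_\theta\|_{L^r(\R^{1+j})}^2\Big)^{1/2}
\]
whenever $K'\le K$ is dyadic, $\theta$ runs over the dyadic cubes of side $1/K'$ in $[-1,1]^j$, and $\hat F_\theta$ is supported in $\{(s,\zeta):\zeta\in\theta,\ |s-|\zeta|^2|\le K'^{-2}\}$. We put $\Dec_0=1$. As usual, enlarging the domain, caps or thickness by bounded factors, or allowing bounded overlap, costs only a constant.

\begin{thm}[Decoupling]\label{dec}
\leavevmode
\begin{enumerate}
\item[(i)] \cite{BD15} If $2\le r\le2+4/j$, then $\Dec_j(r,K)\lesssim_\eps K^\eps$.
\item[(ii)] \cite{Fef,Cor} If $2\le r\le4$, then $\Dec_1(r,K)\lesssim1$.
\item[(iii)] \cite{LSD} If $2\le r<2+4/j$, then $\Dec_j(r,K)\lesssim1$.
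\end{enumerate}
\end{thm}
Parts (ii) and (iii) are used only to pass from Theorem \ref{reduction} to Theorem \ref{main}.

\begin{thm}[Multilinear restriction, \cite{BCT}]\label{bct}
Let $\Sigma_0,\dots,\Sigma_d\subset\R^{1+d}$ be compact graphs with bounded $C^2$ norms, such that the determinant of any choice of their unit normals is $\gtrsim1$ in absolute value. If $\hat F_j$ is supported within $O(1/N)$ of $\Sigma_j$, then on any ball of radius $O(N)$,
\[
\int\prod_{j=0}^d|F_j|^{2/d}\lessapprox\prod_{j=0}^d\big(N^{-1}\|F_j\|_{L^2}^2\big)^{1/d}.
\]
\end{thm}
If the determinant is only $\gtrsim K^{-d}$, the bound holds with an extra factor $K^{C}$, $C=C(d)$. Indeed, cut the surfaces into pieces of diameter $K^{-C'}$, map the normals of the pieces to the coordinate axes, and dilate by $K^{C'}$.

Now let $u_0,\dots,u_d$ be $N$-waves with frequencies in cubes $\tau_0,\dots,\tau_d$, and suppose that every simplex with one vertex in each $\tau_j$ has volume $\gtrsim(N/K)^d$. Apply the above to $u_j(t/N^2,x/N)$ times a band-limited cutoff to a ball of radius $O(N)$, for which $\|F_j\|_{L^2}^2\lesssim N^{d+1}$. We get
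\begin{equation}\label{multi}
\int_{I\times\T^d}\prod_{j=0}^d|u_j|^{2/d}\lessapprox K^C|I|\qquad\text{for intervals $I$ of length }1/N .
\end{equation}

\subsection{Preparation}
We call a subspace $\Pi\subset\R^d$ \emph{almost null} if $\dim\Pi=v$ and $|h(\xi)|\le c|\xi|^2$ on $\Pi$, where $c=c(A)$ is a small constant. The first lemma is the slicing argument of \cite{BD17}, with two variants.

\begin{lem}\label{slice}
Let $\mathcal F$ be a family of dyadic subcubes $\tau'$ of $\tau$ with side $\ell=\ell(\tau)/K$, and let $F_{\tau'}$ live over $\tau'$. Let $\Omega$ be the multiple of $(1+K^{-2}|z|_\tau)^{-E}$ with integral $1$, for any fixed large $E$. Then for $r\ge2$ and all $z$,
\[
\Big(\fint_{|z'-z|_\tau\lesssim K^2}\Big|\sum_{\mathcal F}F_{\tau'}\Big|^r\Big)^{1/r}\lesssim K^{\frac v2-\frac vr}\,\Dec_j(r,K)\Big(\sum_{\mathcal F}\big(|F_{\tau'}|^r*\Omega\big)(z)^{2/r}\Big)^{1/2}
\]
in each of the following cases:
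\begin{enumerate}
\item[(a)] $j=n$;
\item[(b)] $j=n-1$, and the cubes lie within $O(\ell)$ of a hyperplane;
\item[(c)] $j=n-v$, and the cubes lie within $O(\ell)$ of a translate of $(A\Pi)^\perp$, where $\Pi$ is almost null.
\end{enumerate}
\end{lem}

\begin{proof}
By Galilean invariance and scaling, $\tau$ is the unit cube centred at $0$. After multiplying by a band-limited cutoff to the ball, it suffices to prove the corresponding inequality in $L^r(\R^{1+d})$.

There are linear coordinates of bounded distortion in which $h=|\zeta|^2-|\eta|^2$, $\zeta=(\zeta',\zeta'')\in\R^j\times\R^{n-j}$, and $\zeta''$ is, on the cubes, within $O(1/K)$ of an affine function of $\eta$ with bounded slope. In case (a) there is nothing to check. In case (b), if the $\zeta$-component of the unit normal is small, a rotation in $\eta$ and a fixed Lorentz boost make it $\gtrsim1$; we then rotate $\zeta$. In case (c), $|\zeta|\gtrsim|\eta|$ on $\Pi$, and we let $\zeta''$ be the coordinates along the projection of $\Pi$ to the $\zeta$-space.

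Sort the cubes into $O(K^v)$ groups by their $\eta$-coordinate at resolution $1/K$. Decoupling into the groups costs $K^{v/2-v/r}$, by interpolation between orthogonality in $L^2$ and Cauchy--Schwarz in $L^\infty$. Within a group, a Galilean transformation gives $(\zeta'',\eta)=O(1/K)$, so $h=|\zeta'|^2+O(K^{-2})$, and the $\zeta'$-projections of the cubes have bounded overlap. We freeze the variables dual to $(\zeta'',\eta)$, apply the definition of $\Dec_j$, and finish with Minkowski's inequality.
\end{proof}

Take $\tau=\tau_*$ and $K=N$, and use periodicity. For an $N$-wave $u$ and a fixed $q$ with $p<q<2+4/(n-1)$ (any finite $q>p$ if $n=1$), we obtain
\begin{align}
\|u\|_p^p&\lessapprox N^\alpha,\label{Sa}\\
\|u_S\|_q^q&\lessapprox N^{v(q/2-1)}m(S)^{q/2}&&\text{if $S$ is within $O(1)$ of a hyperplane,}\label{Sb}\\
\|u_S\|_p^p&\lesssim\Dec_{n-v}(p,N)^pN^\alpha m(S)^{p/2}&&\text{if $S$ is within $O(1)$ of $\xi_0+(A\Pi)^\perp$,}\label{Sc}
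\end{align}
where $\Pi$ is almost null.

For dyadic $R\le N$ we define the averaged square function
\[
W=W[u,R]=\sum_\theta|u_\theta|^2*\omega_\theta,
\]
where $\theta$ runs over the dyadic subcubes of $\tau_*$ with side $R$.

\begin{lem}\label{refined}
We have $\int|u|^pW^{1-p/2}\lessapprox(N/R)^\alpha$.
\end{lem}

\begin{proof}
Fix $\eps>0$ and a dyadic $K\approx N^\eps$. Let $W_\tau$ be the part of $W$ with $\theta\subset\tau$, and let $G_\tau=|u_\tau|^pW_\tau^{1-p/2}$. Cubes with $u_\tau=0$ are discarded.

Suppose $\ell(\tau)\ge K^2R$, and let $\tau'$ run over the subcubes of side $\ell(\tau)/K$. By \eqref{gauge}, translation by $z'$ changes $W_\tau$ and each $W_{\tau'}$ by a factor $O((1+K^{-2}|z'|_\tau)^{d+2})$ at most. We combine Lemma \ref{slice}(a) with H\"older's inequality
\[
\Big(\sum X_{\tau'}^{2/p}\Big)^{p/2}\le W_\tau(z)^{p/2-1}\sum W_{\tau'}(z)^{1-p/2}X_{\tau'}
\]
to get
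\[
\fint_{|z'-z|_\tau\le K^2}G_\tau\lesssim_\eps K^{\alpha+\eps}\sum_{\tau'}(G_{\tau'}*\Omega')(z).
\]
Here $\Omega'=(1+K^{-2}|\cdot|_\tau)^{(d+2)(p/2-1)}\Omega$ has bounded integral if $E$ is large. Integration in $z$ gives $\|G_\tau\|_1\lesssim_\eps K^{\alpha+\eps}\sum\|G_{\tau'}\|_1$.

After $O(1/\eps)$ iterations we reach $R\le\ell(\tau)<K^2R$. Then $|u_\tau|^2\lesssim K^{2d}W_\tau$ by \eqref{locconst}, so $\|G_\tau\|_1\lesssim K^{d(p-2)}m(\tau)$. Summing in $\tau$ proves the lemma.
\end{proof}

The $k$-th spatial Fourier coefficient of $W$ is
\begin{equation}\label{Wk}
W_k(t)=\sum_\xi c_{k,\xi}\,a_{\xi+k}\overline{a_\xi}\,e\big(t(2B(\xi,k)+h(k))\big),\qquad|c_{k,\xi}|\le1 .
\end{equation}
It vanishes for $|k|_\infty>R$, and $W_0\le1$.

\begin{lem}\label{corr}
We have
\begin{equation}\label{Wk2}
\int_0^1\big(|W_k|^2+(NR)^{-2}|\partial_tW_k|^2\big)dt\lesssim\sum_\xi|a_\xi|^2m(k,\xi).
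\end{equation}
Moreover, for $S,S'\subset\Z^d\cap\tau_*$,
\begin{equation}\label{corr2}
\int|u_S|^2\,W[u_{S'},R]\lesssim\sum_{\substack{k\in(S-S)\cap(S'-S')\\|k|_\infty\le R}}\ \sum_{\substack{\xi\in S,\ \xi'\in S'\\|B(\xi-\xi',k)|\le1}}|a_\xi a_{\xi'}|^2 .
\end{equation}
\end{lem}

\begin{proof}
The integrands are nonnegative, so we may replace $\chi_{[0,1]}(t)$ by a Schwartz majorant with Fourier support in $[-2,2]$. We expand using \eqref{Wk} and the similar formula for $|u_S|^2$. Only terms with $|B(\xi-\xi',k)|\le1$ survive. This condition is invariant under $(\xi,\xi')\mapsto(\xi+k,\xi'+k)$, so both bounds follow from
\[
2|a_\xi a_{\xi+k}a_{\xi'}a_{\xi'+k}|\le|a_\xi a_{\xi'}|^2+|a_{\xi+k}a_{\xi'+k}|^2 .
\]
For $\partial_tW_k$ we also use that the time frequencies in \eqref{Wk} are $O(NR)$.
\end{proof}

\subsection{The contributions of large values}
We adapt the major arc method of \cite{B89,B93,KV,LZ2}. The kernel is not a product when $A$ is not diagonal, so we first have to locate its major arcs.

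\begin{prop}\label{large}
There is $c_0\in(0,1/2]$ such that every $N$-wave satisfies
\[
\Theta(u,M)\lesssim M^{-2}(M/N)^{1/d},\qquad N^{1-c_0}\le M\le N .
\]
\end{prop}

\begin{proof}
Write $\lambda=N^{d/2}/L$, so that $L^2=(N/M)^n$. By monotonicity of level sets we may assume that $L$ exceeds a large constant. By taking $c_0$ small, we may assume that every power $L^C$ below is much smaller than $N$. Let
\[
\mathcal K(t,x)=\sum_\xi\varphi(\xi/N)e(x\cdot\xi+th(\xi)),\qquad
\mathcal M=\{|t|\le1:\sup_x|\mathcal K(t,x)|>\lambda^2/8\},
\]
where $\varphi\in C_c^\infty$, $0\le\varphi\le1$, and $\varphi=1$ on $[-1,1]^d$.

\textbf{Step 1: rational approximation.} Weyl differencing and Poisson summation give
\[
|\mathcal K|^2\lesssim N^d\sum_{|k|\lesssim N}\big(1+N\operatorname{dist}(2tAk,\Z^d)\big)^{-d-1}\lesssim N^d\#\mathcal H_t,
\]
where $\mathcal H_t=\{k\in\Z^d:|k|\le CN,\ \operatorname{dist}(2tAk,\Z^d)\le C/N\}$. For the last inequality, cut $\T^d$ into cubes of side $1/N$ and take differences. Thus $\#\mathcal H_t\gtrsim N^dL^{-4}$ for $t\in\mathcal M$.

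Taking differences along a well populated coordinate line, we find for each $i,j$ at least $cNL^{-4}$ integers $1\le l\lesssim N$ with $\operatorname{dist}(2tA_{ij}l,\Z)\lesssim1/N$. Vinogradov's lemma \cite[Lemma 3.2]{GT} says that if $\operatorname{dist}(l\vartheta,\Z)\le\eps\le\delta/4$ for $\delta N$ integers $1\le l\le N$, then $\operatorname{dist}(b\vartheta,\Z)\lesssim\eps\delta^{-C}/N$ for some $1\le b\lesssim\delta^{-C}$. Hence
\[
2tA=G_t+O(L^CN^{-2}),
\]
where $G_t$ is a rational matrix with common denominator at most $L^C$.

Suppose $G_{t_*}\ne0$ for some $t_*\in\mathcal M$. Then $|t_*|\ge L^{-C}$. Write $G_{t_*}=s_*A_0$, where $A_0$ has coprime integer entries, and let $H=\|A_0\|\le L^C$. The matrix
\[
B_0=(2A)^{-1}A_0=s_*^{-1}\big(t_*I+O(L^CN^{-2})\big)
\]
is nearly scalar. So the real parts $\beta_i$ of its eigenvalues satisfy $|\beta_i|\approx H$, and $\Delta=|\det A_0|$ satisfies $1\le\Delta\lesssim H^d$.

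For any $t\in\mathcal M$, the numbers $(G_t)_{ij}(A_0)_{kl}-(G_t)_{kl}(A_0)_{ij}$ are $O(L^CN^{-2})$ and have denominators at most $L^C$, so they vanish. Therefore $G_t=sA_0$, where $s$ is a reduced fraction with denominator $b\le L^C$. If all $G_t$ vanish, then $s=0$ and $b=1$ always, and we put $A_0=I$ and $H=\Delta=\beta_i=1$.

\textbf{Step 2: the major arcs.} Let $t\in\mathcal M$ and $k\in\mathcal H_t$. The vector $sA_0k$ is within $L^C/N$ of $\Z^d$, hence belongs to $\Z^d$. So
\[
A_0k\equiv0\pmod b,\qquad |k|\le CN,\qquad|(tI-sB_0)k|\le C/N .
\]
The last two conditions define a convex set which contains a ball of radius $b\sqrt d$ about $0$. Its volume is
\[
\lesssim\min\{N^d,\ N^{-d}|\det(tI-sB_0)|^{-1}\}\lesssim N^d\big(1+N^2\min_i|t-s\beta_i|\big)^{-d}.
\]
Write $g=\gcd(b,\Delta)$ and $b=gb'$. The kernel of $A_0$ modulo $b$ has at most $\Delta$ elements. It is annihilated by $g$, so it also has at most $g^d$ elements. Counting $\mathcal H_t$ in each residue class modulo $b$, we conclude that
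\[
b'\,T\,\big(1+N^2\min_i|t-s\beta_i|\big)\lesssim L^{4/d},\qquad T=\max\{1,g/H\}.
\]
Thus $\mathcal M$ is covered by the sets
\[
\mathcal M'=\bigcup_{b'\le Y}\bigcup_{j\in\Z}\{t:|t-\beta j/b'|\le w\},\qquad\beta=\frac{\beta_i}g,\quad w=\frac{CL^{4/d}}{YTN^2},
\]
indexed by $i$, by $g\mid\Delta$ and by dyadic $Y\lesssim L^{4/d}$. Put $\eps=1/(nd)$. By the divisor bound there are $O(L^\eps)$ such sets.

\textbf{Step 3: a convolution bound.} Let $f\ge0$ be supported in $[0,1]$. Majorize each interval of $\mathcal M'$ by a nonnegative band-limited bump, and sum over $j$ by Poisson's formula. With $\nu_0=C|\beta|/w$ and $d_Y(\nu)=\#\{b'\le Y:b'\mid\nu\}$, we obtain
\[
\iint_{t-t'\in\mathcal M'}f(t)f(t')\lesssim\frac{wY}{|\beta|}\sum_{|\nu|\le\nu_0}d_Y(\nu)|\hat f(\nu/\beta)|^2 .
\]
Periodization gives $\sum_\nu|\hat f(\nu/\beta)|^2\le(1+|\beta|)\|f\|_{L^2}^2$, and $1+1/|\beta|\approx T$. So the terms with $d_Y(\nu)\le L^\eps$ contribute $O(N^{-2}L^{4/d+\eps}\|f\|_{L^2}^2)$.

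Fix a large integer $r$. We have $\nu_0\ge N^2L^{-C}\ge Y^r$ if $c_0$ is small, and then the divisor bound gives
\[
\sum_{|\nu|\le\nu_0}d_Y(\nu)^r\le\sum_{b_1,\dots,b_r\le Y}\Big(1+\frac{2\nu_0}{\operatorname{lcm}(b_1,\dots,b_r)}\Big)\lesssim_r\nu_0Y .
\]
So the remaining terms contribute $O(Y^2L^{-\eps(r-1)}\|f\|_{L^1}^2)$. For $r$ large enough, it follows that
\begin{equation}\label{conv}
\iint_{t-t'\in\mathcal M}f(t)f(t')\lesssim N^{-2}L^{4/d+2\eps}\|f\|_{L^2}^2+L^{-d-3}\|f\|_{L^1}^2 .
\end{equation}

\textbf{Step 4: $TT^*$.} Let $\mathcal E$ be the set of $(t,x)$ with $|u(t,x)|>\lambda/2$ and $\sup|u(t,\cdot)|>\lambda$. Let $f(t)^2$ be the measure of its section at time $t$. Since $|\nabla_xu|\lesssim\lambda NL$, either $f(t)=0$ or $f(t)^2\gtrsim(NL)^{-d}$. Hence
\[
\|f\|_{L^2}^2=|\mathcal E|,\qquad\|f\|_{L^1}^2\lesssim\lambda^2L^{d+2}|\mathcal E|^2 .
\]
With $F=\chi_{\mathcal E}u/|u|$, Cauchy--Schwarz gives
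\[
\frac{\lambda^2|\mathcal E|^2}4\le\iint|\langle\mathcal K(t-t')*_xF(t'),F(t)\rangle|\,dt\,dt'\le\frac{\lambda^2|\mathcal E|^2}8+\iint_{t-t'\in\mathcal M}f(t)f(t').
\]
Here we used the pointwise kernel bound off $\mathcal M$, and $L^2_x$ boundedness on $\mathcal M$. The last term of \eqref{conv} can be absorbed because $L$ is large. Therefore
\[
\Theta(u,M)\le\lambda^2|\mathcal E|\lesssim N^{-2}L^{4/d+2\eps}\le N^{-2}(N/M)^{2-1/d},
\]
where the last step uses $n\le d-1$.
\end{proof}

\subsection{The contributions of intermediate values}

\begin{prop}\label{middle}
For every $0<\sigma\le1-c_0$ there is $\delta>0$ such that every $N$-wave satisfies
\[
\Theta(u,M)\lesssim N^{-\delta}M^{-2},\qquad N^\sigma\le M\le N^{1-c_0/2}.
\]
\end{prop}

\begin{proof}
Proposition \ref{large} gives the case $\sigma=1-c_0$. We will find $\kappa>0$, independent of $\sigma$, such that the statement for $\sigma'$, with gain $\delta'$, implies the statement for $\sigma=(1-\kappa/2)\sigma'$. Iteration then proves the proposition.

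Only $N^\sigma\le M\le N^{1-c_0}$ needs attention. Set
\[
\rho=\frac{c_0}{4d},\qquad\frac q2-1=\frac2{n-1+\rho},\qquad J=M^{1-2\rho}.
\]
This $q$ is admissible in \eqref{Sb}. Let $K\in[N^\kappa,2N^\kappa)$ be dyadic, with $\kappa\le c_0/4$. Let $R$ be a dyadic number comparable to a small positive power of $N$, depending on $\sigma$.

\textbf{Step 1: heavy slabs.} Call $\xi$ heavy if $m(k,\xi)>1/J$ for some $k\in\Z^d$ with $0<|k|_\infty\le R$, and assign one such $k$ to it. The frequencies assigned to a given $k$ lie in $O(J)$ parallel slabs $j\le B(\xi,k)<j+1$. Decoupling into these slabs costs $J^{1/2-1/q}$, by interpolation between $L^2$ and $L^\infty$. So \eqref{Sb} gives
\[
\|u_{\rm heavy}\|_q\lessapprox R^d(JN^v)^{1/2-1/q},
\]
and hence
\[
\lambda^2|\{|u_{\rm heavy}|>\lambda/2\}|\lessapprox R^{dq}(J/M^n)^{q/2-1}\le R^{dq}M^{-2-2\rho/n}.
\]
This is acceptable if $R^{dq}\le N^{\sigma\rho/n}$. We now replace $u$ by $u-u_{\rm heavy}$. It remains to bound $\lambda^2|\mathcal E|$, where $\mathcal E=\{|u|>\lambda/2\}$.

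\textbf{Step 2: most times.} Let $W=W[u,R]$. Let $\mathcal T$ be the union of the dyadic intervals $I\subset[0,1]$ of length $1/N$ with $\sup_{I\times\T^d}W>2$. On such an interval, $\sum_{k\ne0}\sup_I|W_k|>1$. We have
\[
|I|\sup_I|W_k|^2\lesssim\int_I\big(|W_k|^2+N^{-2}|\partial_tW_k|^2\big),
\]
and no heavy frequency is left, so \eqref{Wk2} yields
\begin{equation}\label{times}
|\mathcal T|\lesssim R^{2d+2}/J .
\end{equation}
Outside $\mathcal T$ we have $W\le2$, and Lemma \ref{refined} gives the acceptable bound
\[
\lambda^2|\mathcal E\cap\{t\notin\mathcal T\}|\lessapprox\lambda^{2-p}(N/R)^\alpha=R^{-\alpha}M^{-2}.
\]

\textbf{Step 3: broad boxes.} Tile $\mathcal T\times\T^d$ by boxes $Q$ of size $K^2N^{-2}\times(K^2N^{-1})^d$. Tile $\tau_*$ by cubes $\tau$ of side $N'=N/K$. Call $\tau$ significant for $Q$ if $\sup_Q|u_\tau|>\lambda/(4K^d)$. Call $Q$ narrow if its significant cubes lie within $C_0N'$ of a hyperplane, and broad otherwise. Here $C_0$ is a large constant.

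For a broad box, choose significant cubes $\tau_0,\dots,\tau_d$ whose centres span a simplex of maximal volume. All significant centres lie in a bounded dilate of this simplex, so its width is $\gtrsim C_0N'$. Hence these cubes satisfy the hypothesis of \eqref{multi}. By \eqref{gauge} and \eqref{locconst},
\[
\lambda^{2(d+1)/d}\lesssim K^C\prod_{j=0}^d\big(|u_{\tau_j}|^{2/d}*\omega_{\tau_j}\big)(z),\qquad z\in Q .
\]
We integrate, apply \eqref{multi} to translates of the $u_{\tau_j}$, and sum over the choices of cubes. This gives
\[
\lambda^2\sum_{Q\text{ broad}}|Q|\lessapprox K^C|\mathcal T|\lambda^{-2/d}.
\]
Now $\lambda^{2/d}=M(N/M)^{v/d}\ge MN^{4\rho}$; this is where $v\ge1$ is essential. By \eqref{times}, the right side above is $O(K^CR^{2d+2}N^{-2\rho}M^{-2})$. This is acceptable if $K^C\lesssim N^{\rho/2}$, which fixes $\kappa$, and $R^{2d+2}\le N^{\rho/2}$.

\textbf{Step 4: narrow boxes.} Put
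\[
\gamma=\min\Big\{\frac{\kappa\sigma'}2,\frac{\delta'}{4(n+2)}\Big\},\qquad M'=MN^{-\gamma},\qquad\lambda'^2=N'^vM'^n .
\]
Then $N'\ge N^{1/2}$ and $N'^{\sigma'}\le M'\le N'^{1-c_0/2}$. Split $u_\tau=u_\tau^\sharp+u_\tau^\flat$, where $u_\tau^\sharp$ is the restriction of $u_\tau$ to $\{|u_\tau|>\lambda'm(\tau)^{1/2}\}$. By H\"older's inequality, the induction hypothesis and \eqref{Sa} at scale $N'$,
\[
\|u_\tau^\sharp\|_2^2\lessapprox m(\tau)M'^{-2}N'^{-2\delta'/(n+2)}\le m(\tau)M^{-2}N^{-2\gamma}.
\]
By \eqref{Sa} alone,
\[
\|u_\tau^\flat\|_q^q\lessapprox m(\tau)^{q/2}\lambda'^{q-2}M'^{-2}.
\]

Let $\mathcal P_\tau$ be a smooth space-time Fourier cutoff, with kernel bounded in $L^1$, which fixes $u_\tau$ and whose outputs live over $\tau$. At a point of $\mathcal E$ in a narrow box, the significant cubes contribute at least $\lambda/4$. So the sum over these cubes of either $\mathcal P_\tau u_\tau^\sharp$ or $\mathcal P_\tau u_\tau^\flat$ has modulus at least $\lambda/8$.

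Apply Lemma \ref{slice}(b) on each narrow box, with $r=2$ for the first sum and $r=q$ for the second. On the right side we may include all cubes $\tau$. Averaging over $z\in Q$, summing in $Q$ and using Minkowski's inequality, we get
\begin{align*}
\lambda^2\sum_{Q\text{ narrow}}|\mathcal E\cap Q|
&\lessapprox\sum_\tau\|u_\tau^\sharp\|_2^2+\lambda^{2-q}K^{v(q/2-1)}\Big(\sum_\tau\|u_\tau^\flat\|_q^2\Big)^{q/2}\\
&\lessapprox M^{-2}\big(N^{-2\gamma}+N^{-\gamma(n(q/2-1)-2)}\big).
\end{align*}
Since $n(q/2-1)>2$, this also saves a power of $N$.
\end{proof}

\subsection{The contributions of small values}

\begin{prop}\label{small}
There is $\sigma>0$ such that every $N$-wave splits as $u=u_{S_0}+u_{S_1}$, with
\[
\int_{|u_{S_0}|^2\le N^{v+n\sigma}}|u_{S_0}|^p\lesssim N^\alpha,\qquad\int|u_{S_1}|^p\lesssim\Dec_{n-v}(p,N)^pN^\alpha .
\]
\end{prop}

\begin{proof}
We use integer constants $C_1\ll C_2\ll C_3$, chosen in this order. Let $R_i=R_0^{C_3^i}$ for $0\le i\le d$, where $R_0$ is the largest dyadic number with $R_d\le N$. For $\xi\in\Z^d\cap\tau_*$, define the increasing subspaces
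\[
V_i(\xi)=\operatorname{span}_\R\{k\in\Z^d:\ |k|_\infty\le R_i,\ m(k,\xi)>R_i^{-d}\}.
\]
Let $S_0=\{\xi:V_0(\xi)=0\}$, and let $S_1$ be its complement.

\textbf{Step 1: the set $S_0$.} Let $W=W[u_{S_0},R_0]$. In \eqref{corr2}, the term $k=0$ contributes at most $1$ and every other $k$ at most $R_0^{-d}$. So $\int|u_{S_0}|^2W\lesssim1$, and the set $Z=\{W>R_0^{1/2}\}$ satisfies $\int_Z|u_{S_0}|^2\lesssim R_0^{-1/2}$. With Lemma \ref{refined} on $Z^c$, we find
\[
\int_{|u_{S_0}|^2\le N^{v+n\sigma}}|u_{S_0}|^p\lessapprox N^{\alpha+2\sigma}R_0^{-1/2}+N^\alpha R_0^{-(2v-1)/n}.
\]
This saves a power of $N$ if $\sigma$ is small.

\textbf{Step 2: pieces.} For $\xi\in S_1$ there is a least $i\le d-1$ with $V_i(\xi)=V_{i+1}(\xi)$. It suffices to treat each $i$ separately. Put
\[
H=R_i,\qquad D=H^{C_2},\qquad R=R_{i+1}=H^{C_3}.
\]
Let $\pi_V$ denote the orthogonal projection onto $V$. Divide the frequencies into \emph{pieces} according to the subspace $V=V_i(\xi)$ and the unit lattice cube containing $\pi_VA\xi$.

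There are at most $H^{C_1}$ pieces. Indeed, $V$ has a basis of integer vectors $k$ with $|k|_\infty\le H$ and $m(k,\xi)>H^{-d}$. There are $H^{O(1)}$ possible bases, and each $B(\xi,k)$ lies in one of $O(H^d)$ unit intervals. By Cramer's rule, these data determine $\pi_VA\xi$ up to an error $H^{O(1)}$. Since $V\ne0$, each piece lies within $O(1)$ of a hyperplane, so \eqref{Sb} applies to it.

For a subspace $V$ and $k\in V$, define
\[
\|k\|_V=\max\{|k|/R,\ |\pi_VAk|\},\qquad\cB_V(s)=\{k\in V\cap\Z^d:\|k\|_V\le s\}.
\]
Let $S,S'$ be pieces, possibly equal, with subspaces $V,V'$. We call them \emph{linked} if, for some $\xi\in S$ and $\xi'\in S'$, the set
\begin{equation}\label{link}
\cA=\{k\in\cB_V(\sqrt d)\cap\cB_{V'}(\sqrt d):|B(\xi-\xi',k)|\le1\}
\end{equation}
has at least $R^v/D$ elements. We claim that there is $c>0$, independent of $C_2$ and $C_3$, such that
\begin{equation}\label{unlinked}
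\int|u_Su_{S'}|^{p/2}\lessapprox N^\alpha D^{-c}\qquad\text{if $S,S'$ are not linked.}
\end{equation}

To see this, let $W=W[u_{S'},R]$ and apply \eqref{corr2}. Since $V_{i+1}(\xi)=V$ on $S$, each $k\notin V$ contributes at most $R^{-d}$. The same holds for $k\notin V'$. All the other $k$ lie in $\cB_V(\sqrt d)\cap\cB_{V'}(\sqrt d)$. Thus $\int|u_S|^2W\lesssim R^v/D$.

On $Z=\{W>R^vD^{-1/2}\}$ we therefore have $\int_Z|u_S|^2\lesssim D^{-1/2}$. Interpolation with \eqref{Sb} gives $\int_Z|u_S|^p\lessapprox N^\alpha D^{-c'}$, where $c'=(q-p)/(2q-4)$. On the complement, Lemma \ref{refined} gives $\int_{Z^c}|u_{S'}|^p\lessapprox N^\alpha D^{-1/n}$. Cauchy--Schwarz and \eqref{Sa} now prove \eqref{unlinked}.

Call a piece \emph{rich} if $\#\cB_V(\sqrt d)\ge R^v/D$. Any other piece is not linked to itself. By \eqref{unlinked}, the sum of all such pieces has $L^p$ norm $O(N^{\alpha/p})$ if $C_2$ is large. From now on all pieces are rich.

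\textbf{Step 3: lattice counting.} Let $c_A$ be the least positive eigenvalue of $A$. At most $v$ eigenvalues $\epsilon_j$ of $\pi_VA|_V$ satisfy $|\epsilon_j|<c_A$, because the span of their eigenvectors meets the positive eigenspace of $A$ trivially. Comparing volumes in $V$, we get
\begin{equation}\label{count}
\#\cB_V(\sqrt d+1)\lesssim\prod_j\min\{R,1+|\epsilon_j|^{-1}\}\lesssim R^v .
\end{equation}
Covering by balls of radius $s/2$ and taking differences, we also get
\begin{equation}\label{doubling}
\#\cB_V(s)\gtrsim s^d\,\#\cB_V(\sqrt d),\qquad0<s\le1 .
\end{equation}
We will use the following pigeonhole principle, in which $c_1$ is a small constant.

\smallskip
$(*)$ \emph{If $\cA\subset\cB_V(\sqrt d)$, $\#\cA\ge R^v/X$ and $k\in\cB_V(s)$ with $s\le c_1/X$, then $jk\in\cA-\cA$ for some positive integer $j\gtrsim1/(Xs)$.}
\smallskip

Indeed, let $j_0=\lfloor c_1/(Xs)\rfloor$. The translates $\cA+j'j_0k$, $0\le j'\le X/c_1$, lie in $\cB_V(\sqrt d+1)$. By \eqref{count}, two of them intersect.

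Put $s_l=D^{-(d+2)^l}$ for $1\le l\le d+2$, and take $C_3$ so large that $R^{-1/2}\le s_{d+2}$. The spaces $\operatorname{span}\cB_V(s_l)$ decrease with $l$. So there is a least $l=l(V)\le d+1$ with
\[
U:=\operatorname{span}\cB_V(s_l)=\operatorname{span}\cB_V(s_{l+1}).
\]
On $U$ we have $\|\cdot\|_U\le\|\cdot\|_V$. By richness and \eqref{doubling},
\begin{equation}\label{Urich}
\cB_V(s_l)\subset\cB_U(\sqrt d),\qquad\#\cB_V(s_l)\ge R^v/X,\qquad X=CDs_l^{-d}.
\end{equation}
Note that $XR^{-1/2}\le Xs_{l+1}\lesssim1/D$.

Let $\Pi_U$ be the span of the eigenvectors of $\pi_UA|_U$ whose eigenvalues have modulus at most $R^{-1/2}$. If $\dim\Pi_U<v$, then \eqref{count} for $U$ would give $\#\cB_U(\sqrt d)\lesssim R^{v-1/2}$, contradicting \eqref{Urich}. Hence $\dim\Pi_U=v$, and $\Pi_U$ is almost null.

\textbf{Step 4: linked pieces.} Suppose that $S,S'$ are linked through $\xi,\xi'$, and that $l(V)=l(V')=l$. We claim that their spaces $U$ and $U'$ agree, and that
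\begin{equation}\label{close}
|\pi_{\Pi_U}A(\xi-\xi')|\le2d+2 .
\end{equation}

Apply $(*)$ to the set \eqref{link}. For $s\le s_1$, every $k\in\cB_V(s)$ lies in $V'$ and satisfies
\[
\|k\|_{V'}+|B(\xi-\xi',k)|\lesssim Ds .
\]
Thus $\cB_V(s_{l+1})\subset\cB_{V'}(s_l)$, so $U\subset U'$, and $U=U'$ by symmetry. We also see that $|B(\xi-\xi',\cdot)|\le1$ on $\cB_V(s_l)$. Now apply $(*)$ in $U$ to the set $\cB_V(s_l)$, using \eqref{Urich}. This gives
\[
|B(\xi-\xi',k)|\le2\qquad\text{for all }k\in\cB_U(c_1/X).
\]

Choose a basis $k_j\in\cB_V(s_{l+1})$ of $U$. Write a unit vector $\omega\in\Pi_U$ as $\sum y_jk_j$, and set $k=\sum\lfloor y_j\rfloor k_j$. Then
\[
\|k\|_U\le R^{-1/2}+d\,s_{l+1}\le c_1/X .
\]
So the last bound applies to $k$ and to every $k_j$. It follows that $|B(\xi-\xi',\omega)|\le2d+2$, which is \eqref{close}.

\textbf{Step 5: summation.} Choose a point $\xi_S$ in each piece. Since $\Pi_U\subset V$, the vector $\pi_{\Pi_U}A\xi$ varies by at most $\sqrt d$ on $S$. Tile each $\Pi_U$ by cubes of side $4d+3$, and colour them with $2^v$ colours so that touching cubes have different colours.

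A \emph{cluster} $\Gamma$ is the union of the pieces having the same $l$, the same $U$, and $\pi_{\Pi_U}A\xi_S$ in the same cube. Each cluster satisfies the hypothesis of \eqref{Sc}.

Fix $l$ and a colour; there are $O(1)$ choices. By Step 4, pieces in different clusters are then not linked. There are at most $H^{C_1}$ clusters. Distinguishing whether the second largest $|u_\Gamma|$ is below $H^{-C_1}$ times the largest, we obtain
\[
\Big|\sum_\Gamma u_\Gamma\Big|^p\le2^p\sum_\Gamma|u_\Gamma|^p+H^{2pC_1}\sum_{\Gamma\ne\Gamma'}|u_\Gamma u_{\Gamma'}|^{p/2}.
\]
By \eqref{Sc} and $\sum m(\Gamma)^{p/2}\le1$, the first sum has integral $O(\Dec_{n-v}(p,N)^pN^\alpha)$. Expand the second sum into pieces. By \eqref{unlinked}, its contribution is $\lessapprox H^{O(C_1)}D^{-c}N^\alpha$. This is $O(N^\alpha)$ if $C_2$ is large, since $H$ is at least a fixed positive power of $N$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{reduction}}
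After normalizing $\phi$ and changing $N$ by a constant factor, it suffices to consider an $N$-wave $u$. Split it by Proposition \ref{small}, which bounds $u_{S_1}$. The function $u_{S_0}$ is again an $N$-wave. By \eqref{levels},
\[
\int|u_{S_0}|^p\lesssim N^\alpha+N^\alpha\sum_{\substack{M=2^jN^\sigma\le N\\j\ge0}}M^2\,\Theta(u_{S_0},M).
\]
By Proposition \ref{middle}, the terms with $M\le N^{1-c_0}$ sum to $O(N^{-\delta}\log N)$. By Proposition \ref{large}, the other terms are dominated by a convergent geometric series. Since $n-v=d-2v$, this proves Theorem \ref{reduction}.

It remains to bound $\Dec_{d-2v}(p,N)$. If $d=2v$, it equals $1$. If $d=2v+1$, then $n\ge2$ and $p\le4$, so Theorem \ref{dec}(ii) applies. Otherwise $p<2+4/(d-2v)$, and Theorem \ref{dec}(iii) applies. Thus \eqref{est:main} holds for $r=p$. Interpolation with the trivial cases $r=2$ and $r=\infty$ completes the proof of Theorem \ref{main}. \qed

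\subsection{Sharpness of Strichartz estimate}\label{sharp}
The following examples are the higher-dimensional versions of those in \cite{LZ1}.

Example 1: Take $\hat\phi=\chi_{\{|\xi|\le N\}}$. Then $|e^{it\Box}\phi|\gtrsim N^{d/2}\|\phi\|_{L^2}$ for $|x|\ll1/N$ and $0<t\ll1/N^2$. So \eqref{est:main} is sharp for $r\ge p$ on every flat torus.

Example 2: Suppose $h$ vanishes on a rational subspace $V$ of dimension $v$, as on the square torus. Take $\hat\phi=\chi_{V\cap\{|\xi|\le N\}}$. The solution is stationary, and $\|\phi\|_{L^r}\gtrsim N^{v/2-v/r}\|\phi\|_{L^2}$. So on these tori \eqref{est:main} is also sharp for $2\le r\le p$. We do not claim sharpness for $r<p$ on other tori.

Example 3: Let $A=\operatorname{diag}(I_n,-I_v)$ with $n>v$. Let $\psi$ be a trigonometric polynomial in $x_{v+1},\dots,x_n$, and take
\[
\phi=\psi\prod_{j=1}^v\sum_{k=1}^Ne\big(k(x_j+x_{n+j})\big).
\]
The product is stationary, and $\psi$ evolves by the elliptic flow. For large $N$, the case $r=p$ of \eqref{est:main} therefore yields
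\[
\|e^{it\Delta}\psi\|_{L^p([0,1]\times\T^{d-2v})}\lesssim\|\psi\|_{L^2}.
\]
So Theorem \ref{main} contains a lossless subcritical elliptic estimate in exactly the dimension, and at exactly the exponent, that appear in Theorem \ref{reduction}.

\section{Bilinear Estimate}\label{sec3}
The local theory of \cite{LZ1} on the square torus $\T^3$ is built on a bilinear estimate. Its version for free solutions now holds on every flat three-dimensional torus.

\begin{coro}
Let $d=3$, and let $\hat\phi_j$ be supported in $\{|\xi|\le N_j\}$, where $N_1,N_2\ge1$. Then
\[
\|e^{it\Box}\phi_1\,e^{it\Box}\phi_2\|_{L^2([0,1]\times\T^3)}\lesssim\min\{N_1,N_2\}^{1/2}\|\phi_1\|_{L^2}\|\phi_2\|_{L^2}.
\]
\end{coro}

\begin{proof}
Assume $N_1\le N_2$, and cut the frequencies of $\phi_2$ into cubes of side $N_1$. The resulting products are almost orthogonal in $L^2_x$. Estimate each of them by H\"older's inequality, Galilean invariance and \eqref{est:main} with $r=4$, and sum the squares.
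\end{proof}

\end{document}
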